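\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,vmargin=2.9cm,hmargin=2.4cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\U{\mathbb U}
\newcommand\p{\mathbb P}
\newcommand\X{\mathcal X}
\newcommand\Y{\mathcal Y}
\newcommand\Z{\mathcal Z}
\newcommand\V{\mathcal V}
\newcommand\W{\mathcal W}
\newcommand\F{\mathcal F}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\MM{\mathcal M}
\newcommand\EE{\mathcal E}
\newcommand\HH{\mathcal H}
\newcommand\e{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\hP{\widehat\Pi}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Lim}{Lim}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
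\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title[Necessary and sufficient conditions for singular SDEs]{Necessary and sufficient conditions in the local-in-time theory of singular SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study SDEs whose drift and diffusion do not preserve the Hilbert state space. Existence, uniqueness and a time-integrated blow-up criterion are derived from two inequalities on the coefficients: local monotonicity in a weaker norm, and a local energy bound at smooth vectors. No compactness, regularization of the coefficients or separate estimate of the martingale terms is assumed. For demicontinuous coefficients, the two inequalities are also necessary for well-posedness with the natural mean-square bounds. The solution is always right-continuous in the state space, and this is optimal. We construct a linear, formally conservative equation which satisfies all the hypotheses in the 2020 version of the theorem of Alonso-Or\'an, Rohde and Tang, and whose solution is discontinuous on every interval $[0,\delta]$. Two conditions that restore continuity are given, with an application to the C\'ordoba--C\'ordoba--Fontelos model.
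\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ and $\Z$ be separable real Hilbert spaces, with $\X$ continuously and densely embedded in $\Z$, so that $\X\subset\Z\subset\X^*$. Given a cylindrical Wiener process $\W$ on a separable Hilbert space $\U$, we study
\begin{equation}\label{SDE}
\dd X=g(t,X)\dd t+h(t,X)\dd\W,\qquad X(0)=X_0\in\X,
\end{equation}
where $g(t,\cdot):\X\to\X^*$ and $h(t,\cdot):\X\to\LL_2(\U;\Z)$. As in \cite{ART}, the problem is called \emph{singular}: the solution has to remain in $\X$, although the coefficients leave this space and provide no smoothing. Ideal fluids with transport noise are the main examples.

Alonso-Or\'an, Rohde and Tang \cite[Theorem 2.1]{ART} gave a local theory for \eqref{SDE} with a $\Z$-valued drift. (Throughout, we refer to the arXiv version of October 2020.) Besides local monotonicity in $\Z$, they assume a compact embedding, Lipschitz approximations of $g$ and $h$ with uniform energy estimates, a separate bound on the martingale part of the energy, and two families of smoothing operators. Tang and Wang \cite[Theorem 2.1]{TW} removed the compactness and the moment condition on $X_0$. They require a regularization which is in addition asymptotically monotone, and martingale bounds in both norms. To our knowledge, this is the most general published framework for \eqref{SDE}; see \cite{KTW,AGMT} for recent work on particular models.

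Criteria involving only the coefficients are known in other situations. Kato and Lai \cite{KL} solve deterministic equations under an energy bound at smooth vectors. Es-Sarhir and von Renesse \cite{ER} use such a bound in place of coercivity in the stochastic variational theory. They assume global monotonicity, linear growth, a discrete spectrum and an $\LL_2(\U;\X)$-valued diffusion, which excludes both transport noise and the nonlinearities of fluid dynamics. A related condition, and right-continuity in the strong norm, appear in the work of Gess and T\"olle \cite{GT} on multivalued monotone drifts.

This paper has two goals.
\begin{enumerate}
\item The first is to determine what the local theory needs. Theorem \ref{T:main} uses only the two inequalities \textbf{(M)} and \textbf{(E)} below, together with boundedness and hemicontinuity. It strengthens the blow-up criterion to a time-integrated one. Theorem \ref{T:nec} shows that \textbf{(M)} and \textbf{(E)} are necessary for well-posedness with mean-square bounds.

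\item The second is to determine the time regularity. Solutions are always right-continuous in $\X$. Theorem \ref{T:ex} shows that they need not be continuous, even under all the hypotheses of \cite{ART}. The continuity assertion of \cite[Theorem 2.1(ii)]{ART} therefore needs an additional hypothesis, and Theorem \ref{T:cont} gives two sufficient ones.
\end{enumerate}

The main obstacle to existence is that the constants in \textbf{(M)} and \textbf{(E)} depend on the $\X$-norm. A cut-off in this norm destroys monotonicity. We therefore stop each Galerkin approximation at its own exit time, and these times need not converge. We compare two approximations only on the overlap of their lifetimes, and show that this is enough to run Minty's argument \cite{Mi}. As in the stochastic Gr\"onwall lemma \cite{Sch}, supermartingale inequalities take the place of bounds on quadratic variations.

Section \ref{S:abs} contains the abstract results. Section \ref{S:app} treats a fluid model for which the martingale bounds of \cite{ART,TW} fail. Auxiliary results are collected in Appendix \ref{S:aux}.

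\section{An abstract framework for singular SDEs}\label{S:abs}

\subsection{Notations and definitions}

The norms of $\X$, $\Z$, $\X^*$ are $\|\cdot\|$, $|\cdot|$, $\|\cdot\|_*$, normalized so that $|x|\le\|x\|$. The same symbols denote the Hilbert--Schmidt norms of operators from $\U$ into these spaces. We write $(\cdot,\cdot)$ for the inner product of $\X$. The bracket $\langle\cdot,\cdot\rangle$ stands for the inner products of $\Z$ and $\LL_2(\U;\Z)$, and for the pairing of $\X^*$ with $\X$.

Let $A\ge1$ be the self-adjoint operator on $\Z$ with domain $\X$ and $|Ax|=\|x\|$. For $\lambda\ge1$ and $N\in\N$ put
$$P_\lambda=\one_{[1,\lambda]}(A),\qquad \D=\bigcup_{\lambda}P_\lambda\Z,\qquad B_N=\{x\in\X:\|x\|\le N\}.$$
For Sobolev spaces on a torus, $\D$ consists of the trigonometric polynomials. We set $\|z\|=\infty$ for $z\notin\X$, which makes $\|\cdot\|$ lower semicontinuous on $\Z$. The ball $B_N$ is closed in $\X^*$. Since $|x|^2\le\|x\|\|x\|_*$, the topologies of $\Z$ and $\X^*$ agree on it.

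A stochastic basis consists of a filtered probability space satisfying the usual conditions and a cylindrical Wiener process $\W=\sum_kW_ke_k$. Unless they are called deterministic, $g$ and $h$ may be random; they are progressively measurable, jointly with the variable $x$.

\begin{Definition}[Pathwise and martingale solutions]
Let $\rho$ be a bounded stopping time. A solution on $[0,\rho]$ is an adapted, $\Z$-continuous process $X=X(\cdot\wedge\rho)$ such that, almost surely, $\sup_t\|X(t)\|<\infty$ and
$$X(t)=X_0+\int_0^{t\wedge\rho}g(s,X)\dd s+\int_0^{t\wedge\rho}h(s,X)\dd\W\quad\text{in }\X^*,\qquad t\ge0.$$
A local martingale solution consists of a stochastic basis and such a pair $(X,\rho)$ with $\rho>0$ a.s.
\end{Definition}

The paths of a solution are weakly continuous in $\X$, so $t\mapsto\|X(t)\|$ is lower semicontinuous.

\begin{Definition}[Maximal solutions]
A process $X$ on $[0,\tau^*)$ is a maximal solution if
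\begin{equation}\label{tauN}
\tau_N=N\wedge\inf\{t<\tau^*:\|X(t)\|>N\},\qquad N\in\N,
\end{equation}
are stopping times with $\tau_N<\tau^*$ and $\tau_N\uparrow\tau^*$, and $X(\cdot\wedge\tau_N)$ is a solution on $[0,\tau_N]$. It is unique if every solution on an interval $[0,\rho]$ with the same datum satisfies $\rho<\tau^*$ and agrees with $X$ there.
\end{Definition}

\subsection{Assumptions and main results}

For $x,y\in\X$ and for $x\in\D$, respectively, define
\begin{align*}
\MM(t,x,y)&=2\langle g(t,x)-g(t,y),x-y\rangle+|h(t,x)-h(t,y)|^2,\\
\EE(t,x)&=2\langle g(t,x),A^2x\rangle+\|h(t,x)\|^2 .
\end{align*}
If $g(t,x)\in\X$, then $\langle g(t,x),A^2x\rangle=(g(t,x),x)$. Thus $\EE$ is the expression that is bounded in a formal energy estimate.

\begin{Assumption}\label{Ass}
There are deterministic constants $C_N$, non-decreasing in $N$, such that the following hold for all $N\in\N$ and $t\le N$.
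\begin{enumerate}[leftmargin=1.3cm]
\item[\bf(B)] $\|g(t,x)\|_*+|h(t,x)|\le C_N$ for $x\in B_N$.
\item[\bf(H)] The map $\R\ni\e\mapsto\langle g(t,x+\e y),z\rangle$ is continuous for $x,y,z\in\X$.
\item[\bf(M)] $\MM(t,x,y)\le C_N|x-y|^2$ for $x,y\in B_N$.
\item[\bf(E)] $\EE(t,x)\le C_N$ for $x\in B_N\cap\D$.
\end{enumerate}
\end{Assumption}

An \emph{energy majorant} is a function $\kappa:[0,\infty)\times\X\to[0,\infty)$ which is upper semicontinuous for the norm topology, is bounded on bounded sets, and satisfies $\EE\le\kappa$ on $[0,\infty)\times\D$. Under \textbf{(E)}, a suitable continuous function of $t+\|x\|$ is one.

\begin{Theorem}\label{T:main}
The following statements hold for \eqref{SDE}.
\begin{enumerate}[label={\bf(\roman*)}]
\item Let $g,h$ be deterministic and satisfy {\bf(B)} and {\bf(E)}. Suppose that for all $t\ge0$ and $\phi\in\X$, weak convergence $x_n\rightharpoonup x$ in $\X$ implies
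$$\langle g(t,x_n),\phi\rangle\to\langle g(t,x),\phi\rangle,\qquad h(t,x_n)^*\phi\to h(t,x)^*\phi\ \text{ in }\U.$$
Then there is a local martingale solution for every initial law on $\X$.

\item Under Assumption \ref{Ass}, every $\F_0$-measurable $\X$-valued $X_0$ has a unique maximal solution $(X,\tau^*)$. Almost surely, $X$ is right-continuous in $\X$, and $\|X\|$ has left limits and no upward jumps. For every energy majorant $\kappa$ and every $N$,
\begin{equation}\label{energy}
\|X(t\wedge\tau_N)\|^2-\|X_0\|^2-\int_0^{t\wedge\tau_N}\kappa(s,X(s))\dd s\quad\text{is a supermartingale}.
\end{equation}

\item In the setting of {\bf(ii)}, let $\psi\in C^1([0,\infty))$ be positive and non-decreasing, with $\int_0^\infty\dd r/\psi(r)=\infty$. Then, almost surely on $\{\tau^*<\infty\}$,
\begin{equation}\label{blowup}
\lim_{t\uparrow\tau^*}\|X(t)\|=\infty\qquad\text{and}\qquad\int_0^{\tau^*}\frac{\kappa(t,X(t))}{\psi(\|X(t)\|^2)}\dd t=\infty .
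\end{equation}
\end{enumerate}
\end{Theorem}

For the converse, call \eqref{SDE} \emph{locally well posed in mean square} if for each $N$ there is $c_N$ with the following property. For all $s\in[0,N]$ and $x,y\in B_N$, the equation with coefficients $g(s+\cdot,\cdot)$, $h(s+\cdot,\cdot)$ has solutions $X,Y$ starting from $x,y$. They live on a common basis and a common interval $[0,\rho]$ with $\rho>0$ a.s., take values in a bounded subset of $\X$, and satisfy, for $t\ge0$,
\begin{equation}\label{WP}
\E\|X(t)\|^2\le\|x\|^2+c_Nt,\quad \E\|Y(t)\|^2\le\|y\|^2+c_Nt,\quad \E|X(t)-Y(t)|^2\le e^{c_Nt}|x-y|^2 .
\end{equation}

\begin{Theorem}\label{T:nec}
Let $g,h$ be deterministic and satisfy {\bf(B)}. Suppose they are continuous from $[0,\infty)\times\X$ into the weak topologies of $\X^*$ and $\LL_2(\U;\Z)$. Then \eqref{SDE} is locally well posed in mean square if and only if {\bf(M)} and {\bf(E)} hold.
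\end{Theorem}

Suppose that the equation is deterministic and that \textbf{(M)} and \textbf{(E)} hold with absolute values on the left. Then Theorem \ref{T:main} also applies backwards in time, so solutions are continuous in $\X$. With noise this is no longer true.

\begin{Theorem}\label{T:ex}
There are Hilbert spaces $\X\subset\Y\subset\Z$, with compact embeddings, and deterministic coefficients $g,h$, linear in $x$, such that:
\begin{enumerate}[label={\bf(\alph*)}]
\item Assumption \ref{Ass} holds, with $\EE\equiv0$, $(h(t,x)e_k,x)\equiv0$ and $|\MM(t,x,y)|\le|x-y|^2$;
\item the hypotheses $(\mathbf A_1)$--$(\mathbf A_6)$ of \cite{ART} hold;
\item for some deterministic $X_0\in\X$, the unique solution is global and, almost surely, is discontinuous in $\X$ at $t=2^{-l}$ for all large $l$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{T:cont}
Let Assumption \ref{Ass} hold. Then $X\in C([0,\tau^*);\X)$ a.s. under either of the following conditions.
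\begin{enumerate}[leftmargin=1.3cm]
\item[\bf(C1)] For $\Z'=\Z$ or $\Z'=\X^*$, the drift is bounded in $\Z'$ on each $[0,N]\times B_N$, and there are bounded linear maps $T_j:\Z'\to\X$ with $\|T_jx-x\|\to0$ for $x\in\X$ and
$$2(T_jg(t,x),T_jx)+\|T_jh(t,x)\|^2\ge-C_N\qquad(j\in\N,\ t\le N,\ x\in B_N).$$
\item[\bf(C2)] There is a Hilbert space $\X_1$, densely and continuously embedded in $\Z$, with the following properties; the index $1$ marks the objects attached to the pair $(\X_1,\Z)$. For some $\gamma\in(0,1)$, the space $\X$ is the domain of $A_1^\gamma$ with an equivalent norm, and
$$\EE_1(t,x)\le C_N(1+\|x\|_1^2)\qquad(t\le N,\ x\in\D_1,\ \|x\|\le N).$$
\end{enumerate}
Under {\bf(C2)} the solution also depends continuously on the datum. Precisely, let $X_0^l\to X_0$ in $\X$ in probability, and let $\rho<\tau^*$ be a stopping time. Then the maximal solutions $(X^l,\tau^{*,l})$ satisfy
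$$\p\Big(\tau^{*,l}>\rho,\ \sup_{t\le\rho}\|X^l(t)-X(t)\|\le\e\Big)\to1\qquad\text{for all }\e>0.$$
\end{Theorem}

\begin{Remark}\label{R:compare}
We compare the hypotheses with the earlier ones. Our $g$ is the sum of the regular and singular drifts of \cite{ART,TW}.
\begin{itemize}
\item Suppose that $\X$-valued approximations satisfy $g_\e(t,x)\rightharpoonup g(t,x)$ in $\Z$ and $h_\e(t,x)\to h(t,x)$ in $\LL_2(\U;\Z)$. By lower semicontinuity,
$$\EE(t,x)\le\liminf_{\e\to0}\big[2(g_\e(t,x),x)+\|h_\e(t,x)\|^2\big],\qquad x\in\D .$$
So, for a dense embedding, $(\mathbf A_1)$--$(\mathbf A_4)$ of \cite{ART} imply Assumption \ref{Ass}. In the notation of that paper, $3k(t)f(\|x\|_\V)\|x\|^2$ is an energy majorant. The continuity required in Theorem \ref{T:main}(i) follows from $(\mathbf A_1)$, $(\mathbf A_2)$ and compactness by a diagonal argument.

\item The same passage to the limit gives \textbf{(B)}, \textbf{(M)} and \textbf{(E)} under the hypotheses of \cite[Theorem 2.1(i)]{TW}, when the bounds there are locally uniform in time. In the autonomous case, \textbf{(H)} follows from their $(\mathbf R_1)$ and $(\mathbf R_3)$.

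\item Both papers also force $\sum_k\langle h(t,x)e_k,A^2x\rangle^2$ to be bounded on $B_N\cap\D$. Assumption \ref{Ass} does not; see Section \ref{S:app}.

\item With $\psi(r)=1+r$, formula \eqref{blowup} gives $\int_0^{\tau^*}k(t)f(\|X\|_\V)\dd t=\infty$ on $\{\tau^*<\infty\}$, in place of $\limsup\|X\|_\V=\infty$. Only $\X\hookrightarrow\V$ is needed, rather than $\Z\hookrightarrow\V$. For the Euler equations, integrated criteria were obtained in \cite{CFH,Go}.
\end{itemize}
\end{Remark}

\begin{Remark}
Condition $(\mathbf A_5)$ of \cite{ART} bounds the expression in \textbf{(C1)} from above only, whereas the fourth-moment estimate in the proof of \cite[Lemma 2.6]{ART} uses both sides. The continuity criterion of \cite{TW} assumes both sides and a martingale bound, so it is not affected by Theorem \ref{T:ex}. Theorem \ref{T:cont} shows that the lower bound alone suffices. We do not claim that \textbf{(C1)} or \textbf{(C2)} is necessary.
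\end{Remark}

\subsection{Proof of (i) in Theorem \ref{T:main}}

\subsubsection{Approximation scheme and uniform estimates}

Fix $N$ and suppose that $\|X_0\|\le N$. The letter $C$ denotes constants which may depend on $N$ but not on the indices of approximation. Let $\Pi_n$ be the finite-rank projections of Lemma \ref{L:proj}, with ranges $E_n\subset\D$. For $S\in\LL_2(\U;\Z)$, define $\hP_nS$ by $(\hP_nS)e_k=\one_{k\le n}\Pi_nSe_k$. The maps $\hP_n$ are orthogonal projections of $\LL_2(\U;\Z)$ which converge strongly to the identity. Consider in $E_n$ the equation
\begin{equation}\label{Gal}
\dd X_n=\Pi_ng(t,X_n)\dd t+\hP_nh(t,X_n)\dd\W,\qquad X_n(0)=\Pi_nX_0,
\end{equation}
up to $\sigma_n=N\wedge\inf\{t:\|X_n(t)\|=2N\}$. We keep $X_n$ constant after $\sigma_n$. Note that $\|X_n(0)\|\le\sqrt2N$.

\begin{Lemma}\label{L:unif}
Assume {\bf(B)} and {\bf(E)}, and let $X_n$ solve \eqref{Gal}. For every $G\in\F_0$ and every stopping time $\rho$,
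\begin{equation}\label{Gal-energy}
\E\one_G\big(\|X_n(\rho)\|^2-\|X_0\|^2\big)\le\E\one_G\int_0^{\rho\wedge\sigma_n}\EE(t,X_n)\dd t+\frac Cn .
\end{equation}
Moreover,
\begin{equation}\label{Gal-short}
\lim_{\delta\to0}\limsup_{n\to\infty}\sup_{t\le\delta}\E\|X_n(t)-X_0\|^2=0,\qquad \lim_{\delta\to0}\limsup_{n\to\infty}\p(\sigma_n\le\delta)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
The drift of $\|X_n\|^2$ is $2\langle g,\Pi_nA^2X_n\rangle+\|\hP_nh\|^2$. By Lemma \ref{L:proj} and \textbf{(B)}, it is at most $\EE(t,X_n)+C/n$. Also $\|\Pi_nX_0\|^2\le\|X_0\|^2+C/n$. This gives \eqref{Gal-energy}.

It\^o's formula in $\Z$ and \textbf{(B)} give $\E|X_n(t)-\Pi_nX_0|^2\le Ct$. Write
$$\|X_n-X_0\|^2=\|X_n\|^2-\|X_0\|^2-2(X_n-X_0,P_\lambda X_0)-2(X_n-X_0,(I-P_\lambda)X_0).$$
Using \eqref{Gal-energy} and \textbf{(E)}, we find
$$\E\|X_n(t)-X_0\|^2\le C\Big(t+\frac1n+\lambda\sqrt t+\lambda\E|X_0-\Pi_nX_0|+\E\|(I-P_\lambda)X_0\|\Big).$$
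Letting $n\to\infty$, $\delta\to0$ and $\lambda\to\infty$, in this order, proves the first limit. The second follows because $\|X_n(\delta)-X_0\|\ge N$ on $\{\sigma_n\le\delta\}$ when $\delta<N$.
\end{proof}

\subsubsection{Concluding the proof of (i)}

Every law on $\X$ is a countable mixture of laws with bounded support. Taking a disjoint union of stochastic bases, we may assume $\|X_0\|\le N$. After a continuous cut-off outside $B_{2N}$, the coefficients of \eqref{Gal} are bounded on $[0,N]\times E_n$ and continuous in $x$. Hence \eqref{Gal} has a solution on some basis carrying a variable $X_0$ with the given law \cite[Section 6.1]{SV}.

With its weak topology, $B_{2N}$ is compact and metrizable. For $\phi\in\X$, the processes $\langle X_n,\phi\rangle$ have uniformly bounded drift and diffusion. So the laws of $(X_n,\sigma_n,(W_k)_k)$ are tight in
$$C([0,N];B_{2N}^{\rm weak})\times[0,N]\times C([0,N];\R^{\N}).$$
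By Skorokhod's theorem we may assume that a subsequence converges a.s. to some $(X,\rho,(W_k)_k)$. Then $X=X(\cdot\wedge\rho)$, the variable $X(0)$ has the given law, and $\rho>0$ a.s. by \eqref{Gal-short}.

The martingales
$$M_n(t)=\langle X_n(t)-X_n(0),\phi\rangle-\int_0^{t\wedge\sigma_n}\langle g(s,X_n),\Pi_n\phi\rangle\dd s$$
converge boundedly to $M(t)=\langle X(t)-X(0),\phi\rangle-\int_0^{t\wedge\rho}\langle g(s,X),\phi\rangle\dd s$. Their brackets $[M_n]$ and $[M_n,W_k]$ converge boundedly to
$$\int_0^{t\wedge\rho}\|h(s,X)^*\phi\|_\U^2\dd s\qquad\text{and}\qquad\int_0^{t\wedge\rho}\langle h(s,X)e_k,\phi\rangle\dd s .$$
Test the martingale identities against bounded continuous functions of the past of $(X_n,\sigma_n\wedge\cdot,\W)$ and pass to the limit. For the usual augmentation of the filtration generated by $(X,\rho\wedge\cdot,\W)$, we obtain that $\W$ is a cylindrical Wiener process and that $M$ is a martingale with the displayed brackets. Thus $M-\int_0^{\cdot\wedge\rho}\langle h(s,X)\dd\W,\phi\rangle$ has zero bracket and vanishes. So the equation holds in $\X^*$. Finally, $X$ is continuous in $\X^*$ with values in $B_{2N}$, hence continuous in $\Z$.\qed

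\subsection{Proof of (ii) in Theorem \ref{T:main}}

From now on Assumption \ref{Ass} is in force. It is preserved if the filtration, the noise and the coefficients are shifted by a bounded stopping time. Hence every statement about solutions starting at time $0$ also applies at such a time. We often omit the argument $t$, and we write
$$\Lim a_{n,m}=\limsup_{n\to\infty}\limsup_{m\to\infty}a_{n,m}.$$
For $a_{n,m}\ge0$, the property $\Lim a_{n,m}=0$ passes to subsequences.

\subsubsection{Pathwise uniqueness}

Let $X,Y$ be solutions on $[0,\rho]$, $\rho\le N$, with values in $B_N$. By Lemma \ref{L:Ito} and \textbf{(M)},
\begin{equation}\label{contract}
e^{-C_N(t\wedge\rho)}|X(t)-Y(t)|^2\quad\text{is a supermartingale}.
\end{equation}
After stopping, this shows that any two solutions agree on their common interval, almost surely on the event $\{X(0)=Y(0)\}$.

\subsubsection{Monotonicity on overlapping sets}

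Fix $N$, let $L=C_{3N}+1$, and put $\Delta(x,y)=L|x-y|^2-\MM(x,y)$. For $t\le N$ and $x,y\in B_{3N}$ we have $|x-y|^2\le\Delta(x,y)\le C$. Expanding around a third point $z$ gives
\begin{equation}\label{three}
\begin{split}
\Delta(x,y)={}&\Delta(x,z)+\Delta(y,z)-2L\langle x-z,y-z\rangle+2\langle g(x)-g(z),y-z\rangle\\
&+2\langle g(y)-g(z),x-z\rangle+2\langle h(x)-h(z),h(y)-h(z)\rangle .
\end{split}
\end{equation}

\begin{Lemma}\label{L:Minty}
Let $\mu$ be a finite measure on the progressive $\sigma$-algebra of $\Omega\times[0,N]$. Let $\chi_n$ be indicator functions and $X_n$ measurable maps into $B_{2N}$, with
$$\Lim\int\chi_n\chi_m\Delta(X_n,X_m)\dd\mu=0 .$$
Then there are a subsequence and a measurable map $\bar X$ into $B_{2N}$ such that, for all $\phi\in\X$ and $S\in\LL_2(\U;\Z)$,
$$\int\chi_n\Big(|X_n-\bar X|^2+|\langle g(X_n)-g(\bar X),\phi\rangle|+|\langle h(X_n)-h(\bar X),S\rangle|\Big)\dd\mu\to0 .$$
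\end{Lemma}

\begin{proof}
Lemma \ref{L:overlap} gives the subsequence, the map $\bar X$, and the convergence of the first term. Let $\chi_n'\le\chi_n$ be arbitrary indicator functions, and put
$$y_n=\chi_n'(X_n-\bar X),\quad G_n=\chi_n'(g(X_n)-g(\bar X)),\quad H_n=\chi_n'(h(X_n)-h(\bar X)),\quad d_n=\chi_n'\Delta(X_n,\bar X).$$
These are uniformly bounded, and $y_n\rightharpoonup0$ in $L^2(\mu;\X)$. Let $(\alpha,G,H,d)$ be a weak $L^2$ limit of $(\chi_n',G_n,H_n,d_n)$ along a further subsequence. Then $0\le d\le C\alpha$.

Apply \eqref{three} to $(X_n,X_m,\bar X)$, multiply by $\chi_n'\chi_m'$ and integrate. Let $m\to\infty$ and then $n\to\infty$. Since $\Delta\ge0$ and $\chi'_n\le\chi_n$, the left side tends to zero. We get $0=2\int(\alpha d+|H|^2)\dd\mu$, so $H=0$ and $d=0$.

Next apply \eqref{three} to $(X_n,\bar X+\e\phi,\bar X)$, where $\e\in\R$ and $\|\e\phi\|\le N$. Multiplying by $\chi_n'$ and taking weak limits gives
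$$0\le\alpha\,\Delta(\bar X+\e\phi,\bar X)+2\e\langle G,\phi\rangle\qquad\mu\text{-a.e.}$$
By \textbf{(H)},
$$\Delta(\bar X+\e\phi,\bar X)\le L\e^2|\phi|^2-2\e\langle g(\bar X+\e\phi)-g(\bar X),\phi\rangle=o(\e).$$
Taking $\e=\pm1/j$ and $\phi$ in a countable dense set, we find $G=0$.

Thus $G_n\rightharpoonup0$ and $H_n\rightharpoonup0$ for every choice of $\chi_n'\le\chi_n$. Choose $\chi_n'=\chi_n\one\{\pm\langle g(X_n)-g(\bar X),\phi\rangle>0\}$ to treat the second term, and argue likewise for the third.
\end{proof}

If $x_n\to x$ in $\X$, then $\Delta(x_n,x_m)\to0$ by \textbf{(B)}. The lemma, applied to a Dirac measure and to arbitrary subsequences, shows that $g(t,x_n)\rightharpoonup g(t,x)$. Also, \textbf{(B)} and \textbf{(M)} give $|h(x)-h(y)|^2\le C\|x-y\|$ on balls. So the coefficients of \eqref{Gal} are continuous on $E_n$.

\subsubsection{Local existence}

\begin{Lemma}\label{L:local}
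If $\|X_0\|\le N$, there is a solution with values in $B_{2N}$ on an interval $[0,\rho]$ with $0<\rho\le N$ a.s.
\end{Lemma}

\begin{proof}
\textit{Step 1: The approximations.} Set the coefficients of \eqref{Gal} to zero for $t>N$, and add the drift $-\zeta(|x|)x$. Here $\zeta$ is continuous, non-decreasing, and zero on $[0,2N]$. This term is minus the gradient of a convex function, so local monotonicity is preserved. If $\zeta$ grows fast enough, Lemma \ref{L:Krylov} applies. The added term vanishes up to $\sigma_n$, so we obtain $X_n$ on the given basis.

Let $\mu=\p\otimes\mathrm dt$ and $\chi_n=\one_{[0,\sigma_n]}$. Put $x_n=\chi_nX_n$, $g_n=\chi_ng(X_n)$ and $h_n=\chi_nh(X_n)$. These are uniformly bounded in $\X$, $\X^*$ and $\LL_2(\U;\Z)$. Along a subsequence, $x_n\rightharpoonup\bar x$ and $h_n\rightharpoonup\bar h$ in the corresponding spaces $L^2(\mu)$.

\textit{Step 2: Comparison of two approximations.} On $[0,\sigma_n\wedge\sigma_m]$ we have
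\begin{align*}
\langle\Pi_ng_n-\Pi_mg_m,x_n-x_m\rangle&=\langle g_n-g_m,x_n-x_m\rangle+\langle g_n,(I-\Pi_n)x_m\rangle+\langle g_m,(I-\Pi_m)x_n\rangle,\\
|\hP_nh_n-\hP_mh_m|^2&\le|h_n-h_m|^2+2\langle h_m,(I-\hP_m\hP_n)h_n\rangle .
\end{align*}
It\^o's formula for $e^{-Lt}|X_n-X_m|^2$ therefore gives
\begin{equation}\label{compare}
\begin{split}
&e^{-LN}\Big(\E|(X_n-X_m)(\sigma_n\wedge\sigma_m)|^2+\int\chi_n\chi_m\Delta(X_n,X_m)\dd\mu\Big)\\
&\qquad\le\E|(\Pi_n-\Pi_m)X_0|^2+2\int e^{-Lt}R_{n,m}\dd\mu,
\end{split}
\end{equation}
where
$$R_{n,m}=\langle g_n,(I-\Pi_n)x_m\rangle+\langle g_m,(I-\Pi_m)x_n\rangle+\langle h_m,(I-\hP_m\hP_n)h_n\rangle .$$
Fix $n$ and let $m\to\infty$. Then $(I-\Pi_m)x_n\to0$ and $\hP_m\hP_nh_n\to\hP_nh_n$ strongly in $L^2(\mu)$. Hence the last integral in \eqref{compare} tends to
$$\int e^{-Lt}\big[\langle g_n,(I-\Pi_n)\bar x\rangle+\langle(I-\hP_n)\bar h,h_n\rangle\big]\dd\mu .$$
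This tends to zero as $n\to\infty$, by dominated convergence. So both terms on the left of \eqref{compare} have $\Lim$ equal to zero. Let $\bar X$ be given by Lemma \ref{L:Minty}.

\textit{Step 3: The diffusion terms.} It\^o's formula for $\|X_n-X_m\|_*^2$ and \textbf{(B)} give
$$\int\chi_n\chi_m\|\hP_nh_n-\hP_mh_m\|_*^2\dd\mu\le\E|(X_n-X_m)(\sigma_n\wedge\sigma_m)|^2+C\int\chi_n\chi_m|X_n-X_m|\dd\mu .$$
The right side has $\Lim$ equal to zero. By Lemma \ref{L:overlap}, along a subsequence, $\chi_n\rightharpoonup\alpha$ and $\int\chi_n\|\hP_nh_n-H\|_*^2\dd\mu\to0$ for a bounded $\LL_2(\U;\X^*)$-valued $H$. Comparing with Lemma \ref{L:Minty}, we see that $\int\alpha|\langle(H-h(\bar X))e_k,\phi\rangle|\dd\mu=0$ for all $k$ and $\phi\in\X$. Thus $H=h(\bar X)$ a.e. on $\{\alpha>0\}$. Since $\int_{\{\alpha=0\}}\chi_n\dd\mu\to0$, we conclude that
\begin{equation}\label{hconv}
\int\chi_n\|\hP_nh(X_n)-h(\bar X)\|_*^2\dd\mu\to0 .
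\end{equation}

\textit{Step 4: The equation.} Define a continuous $\X^*$-valued process on $[0,N]$ by
$$X(t)=X_0+\int_0^tg(\bar X)\dd s+\int_0^th(\bar X)\dd\W .$$
Lemmas \ref{L:Minty} and \ref{L:proj}, \eqref{hconv} and Doob's inequality show that $\sup_{t\le\sigma_n}|\langle X_n(t)-X(t),\phi\rangle|\to0$ in $L^1(\Omega)$ for each $\phi\in\X$. Pass to a last subsequence along which this holds a.s. for all $\phi$ in a countable dense set, and along which $\chi_n|X_n-\bar X|\to0$ $\mu$-a.e.

Let $\rho=\limsup_n\sigma_n$, a stopping time. Since $\p(\rho\ge\delta)\ge\limsup_n\p(\sigma_n\ge\delta)$, \eqref{Gal-short} gives $\rho>0$ a.s. If $t<\rho$, then $t<\sigma_n$ for infinitely many $n$. Hence $X=\bar X$ $\mu$-a.e. on $[0,\rho)$. By continuity in $\X^*$, the process $X$ takes values in $B_{2N}$ on all of $[0,\rho]$. So $X(\cdot\wedge\rho)$ is a solution.
\end{proof}

\subsubsection{The maximal solution}

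Let $X_0$ be arbitrary. Denote by $\mathcal T_N$ the set of stopping times $\rho\le N$ for which there is a solution on $[0,\rho]$ that stays in $B_N$ on the event $\{\rho>0\}$. By uniqueness, these solutions can be glued, and $\mathcal T_N$ is closed under maxima. Its essential supremum $\tau_N$ is thus an increasing limit of elements of $\mathcal T_N$. By \textbf{(B)}, the integrals in the equation converge at $\tau_N$. As $B_N$ is closed in $\X^*$, we get $\tau_N\in\mathcal T_N$.

On $\{\|X_0\|>N\}$ we have $\tau_N=0$. On $\{\|X_0\|\le N\}$, Lemma \ref{L:local}, applied at time $\tau_N$, shows that $\tau_{2N}>\tau_N$. Put $\tau^*=\lim_N\tau_N$, so that $\tau_N<\tau^*$.

Let $\rho$ be the right side of \eqref{tauN}. Then $\rho\ge\tau_N$ and $\rho\wedge\tau_{2N}\in\mathcal T_N$, which forces $\rho=\tau_N$. So $(X,\tau^*)$ is a maximal solution. Given another solution, its terminal time, capped at $N$ and at the exit time from $B_N$, belongs to $\mathcal T_N$. For large $N$, depending on $\omega$, these caps have no effect. This proves uniqueness.

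\subsubsection{Right-continuity and the energy inequality}

\begin{Lemma}\label{L:limit}
Let $X$ be a solution on $[0,\rho]$, $\rho\le N$, with values in $B_N$. Let $X_n$ solve \eqref{Gal}. Then for $G\in\F_0$,
$$\E\one_G\big(\|X(\rho)\|^2-\|X_0\|^2\big)\le\liminf_{n\to\infty}\E\one_G\int_0^{\rho\wedge\sigma_n}\EE(t,X_n)\dd t .$$
\end{Lemma}

\begin{proof}
By Lemma \ref{L:Ito}, inequality \eqref{compare} also holds with $X$, $\rho$, $I$, $I$ in place of $X_m$, $\sigma_m$, $\Pi_m$, $\hP_m$. The remainder is then at most $C\|(I-\Pi_n)X\|+C|(I-\hP_n)h(X)|$. Therefore $\E|(X_n-X)(\rho\wedge\sigma_n)|^2\to0$. Next,
$$\|P_\lambda X(\rho)\|\le\|X_n(\rho)\|+\lambda|(X_n-X)(\rho\wedge\sigma_n)| .$$
If $\sigma_n\ge\rho$, this is the triangle inequality. If $\sigma_n<\rho$, it holds because $\|X_n(\rho)\|=2N$. Square, apply \eqref{Gal-energy}, and let $n\to\infty$ and then $\lambda\to\infty$.
\end{proof}

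Fix $N$. Since $\tau_N=0$ on $\{\|X_0\|>N\}$, we may assume $\|X_0\|\le N$. Put $Y_t=\|X(t\wedge\tau_N)\|^2$. This process is bounded. It is predictable, being a Borel function of a continuous adapted process.

Let $\sigma\le\rho\le\tau_N$ be stopping times. Lemma \ref{L:limit}, applied at time $\sigma$, and \textbf{(E)} give
$$\E[Y_\rho-Y_\sigma\,|\,\F_\sigma]\le C_{2N}\,\E[\rho-\sigma\,|\,\F_\sigma].$$
Thus Lemma \ref{L:Mertens} applies to $Y_t-C_{2N}(t\wedge\tau_N)$. Almost surely, $Y$ has one-sided limits and $Y_{t+}\le Y_t$ for all $t$. Lower semicontinuity gives $Y_t\le\min(Y_{t-},Y_{t+})$. So $Y$ is c\`adl\`ag without upward jumps. Together with weak continuity, this makes $X$ right-continuous in $\X$.

It remains to prove \eqref{energy}. Fix $r\ge0$ and $G\in\F_r$. For $s\ge r$ let $u(s)=\E\one_GY_s$ and $G_s=G\cap\{s<\tau_N\}$. The function $u(s)-C_{2N}s$ is non-increasing. Hence $u$ is differentiable a.e. and $u(t)-u(r)\le\int_r^tu'(s)\dd s$. It suffices to show that
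\begin{equation}\label{deriv}
u'(s)\le\E\one_{G_s}\kappa(s,X(s))
\end{equation}
at each point of differentiability.

Let $X_n$ solve \eqref{Gal} for the problem shifted by $s$, with datum $X(s\wedge\tau_N)$. Let $\kappa_\e(s,x)$ be the supremum of $\kappa(s',x')$ over $|s'-s|<\e$ and $\|x'-x\|<\e$. For $0<\delta<\e<1$, Lemma \ref{L:limit} and $\kappa\ge0$ give
\begin{align*}
\frac{u(s+\delta)-u(s)}\delta&\le\liminf_{n}\frac1\delta\int_0^\delta\E\one_{G_s}\kappa(s+t,X_n(t))\dd t\\
&\le\E\one_{G_s}\kappa_\e(s,X(s))+C\limsup_n\sup_{t\le\delta}\p\big(\|X_n(t)-X(s\wedge\tau_N)\|\ge\e\big).
\end{align*}
By \eqref{Gal-short}, the last term vanishes as $\delta\to0$. Since $\kappa_\e\downarrow\kappa$ as $\e\to0$, we obtain \eqref{deriv}.\qed

\subsection{Proof of (iii) in Theorem \ref{T:main}}

We may assume that $X_0$ is bounded. For now let $\psi\in C^1$ be any positive non-decreasing function, and put
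$$\Phi(r)=\int_0^r\frac{\dd r'}{\psi(r')},\qquad K(t)=\int_0^t\frac{\kappa(s,X(s))}{\psi(\|X(s)\|^2)}\dd s .$$
The function $\Phi$ is strictly increasing and concave. In It\^o's formula for $\Phi(Y)$, the second-order term and the jump corrections are therefore non-increasing. By \eqref{energy}, $\Phi(Y_t)-K(t\wedge\tau_N)$ is a bounded supermartingale for each $N$.

For $a>0$ let $\rho_a=\inf\{t<\tau^*:K(t)\ge a\}$. The process
$$\Phi(\|X(t\wedge\rho_a)\|^2)+a-K(t\wedge\rho_a),\qquad t<\tau^*,$$
is non-negative, and is a supermartingale when stopped at any $\tau_N$. Doob's upcrossing inequality, which is uniform in $N$, and Fatou's lemma show that it has a finite limit as $t\uparrow\tau^*$. As $a$ is arbitrary,
\begin{equation}\label{finite}
\Phi(\|X(t)\|^2)\text{ has a finite limit as }t\uparrow\tau^*,\quad\text{a.s. on }\{K(\tau^*)<\infty\}.
\end{equation}
On $\{\tau^*<\infty\}$ the norm $\|X\|$ is unbounded, because $\tau_N<\tau^*$ for all $N$. If $\Phi(\infty)=\infty$, then \eqref{finite} forces $K(\tau^*)=\infty$ there. This is the second assertion in \eqref{blowup}.

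For the first, fix $T$ and choose instead $\psi$ with $\psi(\|x\|^2)\ge\kappa(t,x)$ for all $t\le T$ and $x\in\X$. On $\{\tau^*\le T\}$ we have $K(\tau^*)\le T$. By \eqref{finite}, $\|X(t)\|$ has a limit in $[0,\infty]$. Since $\|X\|$ is unbounded, this limit is $\infty$.\qed

\subsection{Proof of Theorem \ref{T:nec}}

Assume \textbf{(M)} and \textbf{(E)}. Condition \textbf{(H)} holds by hypothesis. Let $\rho$ be the smaller of the times $\tau_{N+1}$ of the two solutions. It is positive by right-continuity, and \eqref{WP} follows from \eqref{energy} and \eqref{contract}.

Conversely, assume \eqref{WP}. By weak continuity and bounded convergence,
$$\E\|X(t)-x\|^2\le c_Nt-2\E(X(t)-x,x)\to0\qquad\text{as }t\to0,$$
and likewise for $Y$. Consequently, for every lower semicontinuous $F$ on $[0,\infty)\times\X\times\X$ which is bounded on bounded sets,
\begin{equation}\label{lsc}
F(s,x,y)\le\liminf_{t\to0}\frac1t\,\E\int_0^{t\wedge\rho}F(s+r,X(r),Y(r))\dd r .
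\end{equation}
The function $F=\MM$ has these properties. By Lemma \ref{L:Ito}, the expectation in \eqref{lsc} then equals $\E|X(t)-Y(t)|^2-|x-y|^2$. Hence $\MM(s,x,y)\le c_N|x-y|^2$.

Now let $x\in\D\cap B_N$, and take $\lambda$ with $P_\lambda x=x$. The function
$$F(t,z)=2\langle g(t,z),A^2P_\lambda z\rangle+\|P_\lambda h(t,z)\|^2$$
also has these properties. By It\^o's formula for the $\X$-valued process $P_\lambda X$, the expectation in \eqref{lsc} equals $\E\|P_\lambda X(t)\|^2-\|x\|^2\le c_Nt$. So $F(s,x)\le c_N$. Letting $\lambda\to\infty$ gives $\EE(s,x)\le c_N$.\qed

\subsection{Proof of Theorem \ref{T:ex}}

As in the dyadic model of Barbato, Flandoli and Morandin \cite{BFM}, the noise consists of rotations of coordinate planes, and the second moments evolve as the law of a Markov chain. We make this chain escape to infinity at a prescribed time, while keeping the weight of $\Z$ almost harmonic.

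\subsubsection{The construction}

For integers $n\ge l\ge1$ choose disjoint finite sets $S_{l,n}$ and $R_{l,n}$ with
$$S_{l,l}=\{o_l\},\qquad \#S_{l,n+1}=\#R_{l,n}=8^{n+4}\,\#S_{l,n}.$$
Let $I_l=\bigcup_n(S_{l,n}\cup R_{l,n})$ and $I=\bigcup_lI_l$. Put $p_n=2^{-n-3}$. Define a weight $w$ on $I$ by $w=64^{-n}$ on $S_{l,n}$ and $w=v_n$ on $R_{l,n}$, where
\begin{equation}\label{harm}
(1-p_n)64^{-n-1}+p_nv_n=64^{-n}.
\end{equation}
Then $64^{-n}\le v_n\le8\cdot32^{-n}$. So $0<w\le1$, and $w$ vanishes at infinity. Let $\X$, $\Y$, $\Z$ be the $\ell^2$ spaces on $I$ with weights $1$, $w^{1/2}$, $w$. Both embeddings are compact.

The intervals $J_{l,n}=[2^{1-l}-2^{-n},\,2^{1-l}-2^{-n-1}]$, $n\ge l$, tile $[2^{-l},2^{1-l})$. On $J_{l,n}$ let $r(t)$ be the tent function which vanishes at the endpoints and has integral $n+3$. Thus $r\le4^{n+2}$ there. The \emph{edges} are the pairs $(i,j)$ with $i\in S_{l,n}$ and $j\in S_{l,n+1}\cup R_{l,n}$. For such a pair put
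$$c_{ij}(t)=c_{ji}(t)=\frac{\one_{J_{l,n}}(t)\,r(t)}{\#R_{l,n}}\times\begin{cases}1-p_n,&j\in S_{l,n+1},\\ p_n,&j\in R_{l,n},\end{cases}$$
and let all other $c_{ij}$ vanish. For $t\in J_{l,n}$, the total rates $q_i=\sum_jc_{ij}$ satisfy
\begin{equation}\label{rates}
q=r(t)\ \text{on }S_{l,n},\qquad q\le2^{-n-8}\ \text{on }S_{l,n+1}\cup R_{l,n},\qquad q=0\ \text{elsewhere}.
\end{equation}
Index the basis of $\U$ by the edges, let $\delta_i$ be the unit vectors of $\X$, and set
$$h(t,x)e_{ij}=\sqrt{c_{ij}(t)}\,(x_j\delta_i-x_i\delta_j),\qquad g(t,x)_i=-\tfrac12q_i(t)x_i .$$
Here $g$ is the It\^o correction of $h$, so the equation reads $\dd X=h(t,X)\circ\mathrm d\W$.

\subsubsection{Checking the hypotheses}

For $t\in J_{l,n}$, \eqref{rates}, \eqref{harm} and the concavity of the square root give
$$|g(t,x)|^2\le C4^{-n}\|x\|^2,\qquad\|h(t,x)\|^2_{\LL_2(\U;\Y)}=\sum_ix_i^2\sum_jc_{ij}w_j^{1/2}\le C2^{-n}\|x\|^2 .$$
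Define $g_\e,h_\e$ by keeping only the finitely many edges with $n\le1/\e$. They are bounded linear maps into $\X$ and $\LL_2(\U;\X)$, continuous in $t$. They converge to $g$ and $h$, uniformly in $t$, in the operator norms from $\X$ to $\Z$ and from $\X$ to $\LL_2(\U;\Y)$. Moreover, for fixed $t$, the maps $g$ and $h$ involve only finitely many coordinates. This gives \textbf{(B)}, \textbf{(H)}, the joint continuity of $g$ and $h$, and condition $(\mathbf A_2)$ of \cite{ART}. We take $\V=\Z$ and zero regular drift, so $(\mathbf A_1)$ is trivial.

For $a:I\to[0,1]$ let $T_a$ be multiplication by $\sqrt a$, and let $(\mathsf La)_i=\sum_jc_{ij}(a_j-a_i)$. Direct calculation gives
\begin{equation}\label{weights}
2(T_ag,T_ax)+\|T_ah\|^2=\sum_i(\mathsf La)_ix_i^2,\qquad (T_ahe_{ij},T_ax)=\sqrt{c_{ij}}\,(a_i-a_j)x_ix_j .
\end{equation}
We use three choices of $a$, with $t\in J_{l,n}$.
\begin{itemize}
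\item For $a=1$ both expressions vanish, and the same is true for $g_\e,h_\e$. This gives the first two identities in (a), and $(\mathbf A_3)$.

\item For $a=w$, \eqref{harm} says that $\mathsf Lw=0$ on $S_{l,n}$. Elsewhere $|\mathsf Lw|\le2^{-n-8}\cdot64\,w\le w$. Hence $|\MM(t,x,y)|\le|x-y|^2$, which gives $(\mathbf A_4)$ and completes (a).

\item For $a=\min(1,w/\e)$, the operator $T_a$ maps $\Z$ boundedly into $\X$. It is a contraction of $\X$ and tends strongly to the identity as $\e\to0$. By concavity and \eqref{harm}, $\mathsf La\le0$ on $S_{l,n}$. By \eqref{rates}, $\mathsf La\le1$ elsewhere. Also $c_{ij}(a_i-a_j)^2\le a_i+a_j$. Therefore
$$2(T_ag,T_ax)+\|T_ah\|^2\le\|x\|^2,\qquad\sum_{(i,j)}(T_ahe_{ij},T_ax)^2\le\|x\|^2\|T_ax\|^2 .$$
These bounds give $(\mathbf A_5)$ and $(\mathbf A_6)$, so (b) holds.
\end{itemize}

\subsubsection{Loss of energy}

Let $X_0=\sum_l2^{-l}\delta_{o_l}$. As $\kappa=0$ is an energy majorant, Theorem \ref{T:main} gives a unique global solution. Fix $l$, and put $t_l=2^{1-l}$ and $Y_l(t)=4^l\sum_{i\in I_l}X_i(t)^2$. On compact subintervals of $[0,t_l)$, only finitely many coordinates in $I_l$ are non-zero, and they solve a closed linear system. By \eqref{weights} with $a=\one_{I_l}$, we have $Y_l(t)=1$ for $t<t_l$.

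By \eqref{weights} with $a=\one_{\{i\}}$, the numbers $m_i=4^l\E X_i^2$ satisfy $m_i'=\sum_jc_{ij}(m_j-m_i)$. So for $t<t_l$, $m(t)$ is the law of the Markov chain on $I_l$ which has rates $c_{ij}(t)$ and starts at $o_l$.

Suppose that the chain is in $S_{l,n}$ at the beginning of $J_{l,n}$. It is in $S_{l,n+1}$ at the end unless it makes no jump, jumps to $R_{l,n}$, or jumps twice. The probability of these events is at most
$$e^{-n-3}+p_n+2^{-n-8}\le2^{-n-1}.$$
Hence, outside an event of probability $2^{-l}$, the chain is in $S_{l,n+1}$ at the end of $J_{l,n}$ for every $n\ge l$. Each coordinate $X_i$ is continuous in time. By Fatou's lemma, $4^l\E\sum_{i\in F}X_i(t_l)^2\le2^{-l}$ for every finite $F\subset I_l$. Thus $\E Y_l(t_l)\le2^{-l}$.

By the Borel--Cantelli lemma, almost surely $Y_l(t_l)<1=Y_l(t_l-)$ for all large $l$. This proves (c). In particular, no solution with this datum is continuous in $\X$ up to a positive stopping time.\qed

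\subsection{Proof of Theorem \ref{T:cont}}

Fix $N$ and assume, as we may, that $\|X_0\|\le N$.

\subsubsection{Continuity under {\bf(C1)}}

Apply It\^o's formula to $\|T_jX(t\wedge\tau_N)\|^2$ and let $j\to\infty$. The operators $T_j$ are uniformly bounded on $\X$, so bounded convergence shows that $Y_t+Ct$ is a submartingale, where $Y_t=\|X(t\wedge\tau_N)\|^2$. By \eqref{energy}, $Y_t-Ct$ is a supermartingale.

Write $Y=Y_0+M+V$, with $M$ a c\`adl\`ag martingale and $V$ predictable of finite variation. By uniqueness of this decomposition, $V_t+Ct$ is non-decreasing and $V_t-Ct$ is non-increasing. So $V$ is continuous. Since $Y$ is predictable, $M$ is a predictable martingale, and is therefore continuous. Hence $\|X\|$ is continuous, and so is $X$.

\subsubsection{Continuity and dependence on the datum under {\bf(C2)}}

The argument is a supermartingale version of the method of Bona and Smith \cite{BS} and of its abstract form in \cite{ABITZ}. Put $\Gamma=A_1^\gamma$, $\beta=1/\gamma-1$ and $Q_j=\one_{[1,2^j]}(\Gamma)$. Then $\|x\|$ is equivalent to $|\Gamma x|$, and $\|x\|_1=|\Gamma^{1+\beta}x|$.

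Theorem \ref{T:main} applies to the pair $(\X_1,\Z)$, with an energy majorant $c(t+\|x\|)(1+\|x\|_1^2)$, where $c(\cdot)$ is a continuous function. Let $U_j$ be the maximal solution in $\X_1$ with datum $Q_jX_0$, and set
$$s_j=4^j|X-U_j|^2+4^{-j\beta}(1+\|U_j\|_1^2),\qquad\rho_j=\tau_N\wedge\inf\{t:s_j(t)\ge1\}.$$
By \eqref{blowup}, $\rho_j$ is smaller than the lifetime of $U_j$. Splitting at frequency $2^j$, we have on $[0,\rho_j]$
\begin{align}
|\Gamma U_j|&\le|\Gamma X|+2^j|X-U_j|+2^{-j\beta}\|U_j\|_1\le CN+2\sqrt{s_j},\label{low}\\
|\Gamma(Q_{j+1}-Q_j)X|^2&\le\big(2^{j+1}|X-U_j|+2^{-j\beta}\|U_j\|_1\big)^2\le5s_j.\label{block}
\end{align}
By \eqref{low}, up to time $\rho_j$ the process $U_j$ stays in a ball of $\X$ which does not depend on $j$. We apply \eqref{contract} to $X-U_j$, and \eqref{energy} in $\X_1$ to $U_j$. It follows that $e^{-C(t\wedge\rho_j)}s_j(t\wedge\rho_j)$ is a non-negative c\`adl\`ag supermartingale, with $C$ independent of $j$. The maximal inequality for finite sums gives, in the limit,
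$$\p\Big(\sup_t\sum_{j\ge J}s_j(t\wedge\rho_j)>\e\Big)\le\frac C\e\,\E\sum_{j\ge J}s_j(0).$$
Let $\e<1$. Outside the event on the left, right-continuity forces $\rho_j=\tau_N$ for all $j\ge J$. We may then sum \eqref{block} over $j\ge J$. To estimate the right side, note that for $\lambda\ge1$,
$$\sum_{j\ge J}\big(4^j\one_{\lambda>2^j}+4^{-j\beta}\lambda^{2+2\beta}\one_{\lambda\le2^j}\big)\le C\lambda^2\min(1,2^{-J}\lambda)^{2\beta}.$$
The spectral theorem now yields
\begin{equation}\label{tail}
\p\Big(\sup_{t\le\tau_N}|\Gamma(I-Q_J)X(t)|^2>5\e\Big)\le\frac C\e\Big(4^{-J\beta}+\E\big|\min(1,2^{-J}\Gamma)^\beta\,\Gamma X_0\big|^2\Big).
\end{equation}
The right side tends to zero as $J\to\infty$. Each $Q_JX$ is continuous in $\X$, so $X$ is continuous on $[0,\tau_N]$.

For the last assertion it suffices to take $\rho=\tau_N$. Changing the data on $\F_0$-events of small probability, we may assume that $\|X_0\|\le N$, $\|X_0^l\|\le N+1$ and $X_0^l\to X_0$ in $L^2(\Omega;\X)$. Let $\rho^l=\tau_N\wedge\tau^l_{N+2}$. By \eqref{contract}, $\sup_{t\le\rho^l}\|Q_J(X^l-X)\|\to0$ in probability for each $J$. The right side of \eqref{tail}, written for $X^l$ and $N+2$, tends to zero uniformly in $l$ as $J\to\infty$. Hence $\sup_{t\le\rho^l}\|X^l-X\|\to0$ in probability. On $\{\tau^l_{N+2}\le\tau_N\}$ this supremum is at least $2$, so the probability of that event tends to zero.\qed

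\section{Application to a fluid model with transport and symmetric noise}\label{S:app}

On $\T=\R/2\pi\mathbb Z$, let $\HH$ be the Hilbert transform, $\Lambda=(-\partial_x^2)^{1/2}$ and $\LL_k\theta=(\xi_k\theta)_x$. As in \cite{ART}, assume $\sum_k\|\xi_k\|_{H^r}<\infty$ for every $r$. For $\nu\ge0$ and $\alpha\in(0,1]$, consider the C\'ordoba--C\'ordoba--Fontelos model
\begin{equation}\label{CCF}
\dd\theta+\Big[(\HH\theta)\theta_x-\frac12\sum_{k\ge1}\LL_k^2\theta+\frac{\nu^2}2\Lambda^{2\alpha}\theta\Big]\dd t=-\sum_{k\ge1}\LL_k\theta\dd W_k+\nu\Lambda^\alpha\theta\dd W_0 .
\end{equation}
For $\nu>0$, the dissipation is exactly cancelled by the It\^o term, so the equation is not coercive. Moreover, $(\Lambda^\alpha\theta,\theta)_{H^s}$ is unbounded on balls of $H^s$. By Remark \ref{R:compare}, the martingale bounds required in \cite{ART,TW} fail.

\begin{Theorem}\label{T:CCF}
Let $s>3/2$, and let $\theta_0$ be an $\F_0$-measurable $H^s$-valued random variable. Then \eqref{CCF} has a unique maximal solution $\theta\in C([0,\tau^*);H^s)$. It depends continuously on $\theta_0$ in the sense of Theorem \ref{T:cont}, and
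$$\int_0^{\tau^*}\|\theta_x(t)\|_{L^\infty}\dd t=\infty\qquad\text{a.s. on }\{\tau^*<\infty\}.$$
\end{Theorem}

\begin{proof}
Take $\X=H^s$, $\Z=L^2$ and $\X_1=H^{s+1}$. The drift and the diffusion are continuous and bounded on balls, with values in $H^{s-2}\subset H^{-s}$ and $\LL_2(\U;L^2)$. This gives \textbf{(B)} and \textbf{(H)}. The two terms containing $\nu$ cancel in $\MM$, $\EE$ and $\EE_1$.

\textbf{Checking (M).} Let $z=\theta-\eta$. Since $\LL_k+\LL_k^*=\xi_k'$, we have
$$\langle\LL_k^2z,z\rangle+|\LL_kz|^2=\langle\LL_kz,\xi_k'z\rangle\le C\|\xi_k\|^2_{W^{2,\infty}}|z|^2 .$$
Also $|\langle(\HH\theta)z_x+(\HH z)\eta_x,z\rangle|\le(\|\HH\theta_x\|_{L^\infty}+\|\eta_x\|_{L^\infty})|z|^2$. As $s>3/2$, \textbf{(M)} follows.

\textbf{Checking (E) and (C2).} Let $\theta$ be smooth and $r\in\{s,s+1\}$. The cancellation estimate \cite[Lemma A.5]{ART} states that
$$\sum_k\big[(\LL_k^2\theta,\theta)_{H^r}+\|\LL_k\theta\|_{H^r}^2\big]\le C\|\theta\|^2_{H^r}.$$
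The Kato--Ponce commutator estimate \cite{KP} and integration by parts give
$$|((\HH\theta)\theta_x,\theta)_{H^r}|\le C(\|\theta_x\|_{L^\infty}+\|\HH\theta_x\|_{L^\infty})\|\theta\|_{H^r}^2 .$$
These bounds give \textbf{(E)} for $r=s$ and \textbf{(C2)} for $r=s+1$.

\textbf{The blow-up criterion.} Splitting the Littlewood--Paley decomposition at level $J\ge1$ gives
$$\|\HH\theta_x\|_{L^\infty}\le CJ\|\theta_x\|_{L^\infty}+C2^{-J(s-3/2)}\|\theta\|_{H^s}.$$
Choose $J$ of order $\log(e+\|\theta\|_{H^s}^2)$, so that the last term is bounded. Then $C(1+\|\theta_x\|_{L^\infty})\psi(\|\theta\|^2_{H^s})$ is an energy majorant, with $\psi(r)=(1+r)\log(e+r)$. The result follows from Theorems \ref{T:main} and \ref{T:cont}.
\end{proof}

\begin{Remark}
For $\nu=0$, equation \eqref{CCF} is solved in \cite[Theorem 3.2]{ART} for $s>7/2$, with a blow-up criterion that also involves $\|\HH\theta_x\|_{L^\infty}$. The removal of that term is the question raised in \cite[Remark 3.3]{ART}. For this model with Stratonovich pseudo-differential noise, see \cite{AGMT}.
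\end{Remark}

\appendix
\section{Auxiliary results}\label{S:aux}

The first lemma replaces an eigenbasis of $A$. It uses the construction behind the Weyl--von Neumann theorem.

\begin{Lemma}\label{L:proj}
There are finite-rank orthogonal projections $\Pi_n$ of $\Z$, with ranges $E_n\subset\D$, which converge strongly to the identity in $\Z$ and in $\X$, and satisfy
$$\|\Pi_nz\|^2\le\|z\|^2+n^{-2}|z|^2\quad(z\in\Z),\qquad\|(I-\Pi_n)A^2x\|\le n^{-1}|x|\quad(x\in E_n).$$
By duality they extend to $\X^*$, with norm at most $\sqrt2$.
\end{Lemma}

\begin{proof}
Let $(z_j)$ be dense in $\Z$. Partition $[1,n]$ into finitely many intervals $J$, on each of which $\lambda^2$ oscillates by at most $n^{-2}$. Let $E_n$ be the span of the vectors $\one_J(A)z_j$ with $j\le n$, and put $A_n=\sum_J(\inf J)\one_J(A)$. The space $E_n$ is invariant under $A_n$, so $\Pi_n$ commutes with $A_n$. Also $0\le A^2P_n-A_n^2\le n^{-2}$. Hence
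$$\|\Pi_nz\|^2\le|\Pi_nA_nz|^2+n^{-2}|z|^2\le\|z\|^2+n^{-2}|z|^2 .$$
For $x\in E_n$, the vector $(I-\Pi_n)A^2x=(I-\Pi_n)(A^2P_n-A_n^2)x$ lies in $P_n\Z$ and has $\Z$-norm at most $n^{-2}|x|$. This gives the second bound.

Since $P_nz_j\in E_n$ for $j\le n$, we have $\Pi_n\to I$ strongly in $\Z$. For $x\in\X$ it follows that $\Pi_nx\rightharpoonup x$ in $\X$. As $\limsup\|\Pi_nx\|\le\|x\|$, the convergence is strong.
\end{proof}

\begin{Lemma}\label{L:overlap}
Let $\mu$ be a finite measure and $\chi_n$ indicator functions. Let $Y_n$ be measurable maps into a closed bounded subset $K\ni0$ of a separable Hilbert space with norm $|\cdot|$. Suppose that $\Lim\int\chi_n\chi_m|Y_n-Y_m|^2\dd\mu=0$. Then, along a subsequence, $\chi_n$ converges weakly in $L^2(\mu)$, and $\int\chi_n|Y_n-Y|^2\dd\mu\to0$ for some measurable $K$-valued $Y$.
\end{Lemma}

\begin{proof}
Choose a subsequence with $\chi_n\rightharpoonup\alpha$ and $\chi_nY_n\rightharpoonup V$ in $L^2(\mu)$. Then $|V|\le C\alpha$. Put $Y=V/\alpha$ on $\{\alpha>0\}$ and $Y=0$ elsewhere. For fixed $n$, the functions $\chi_n\chi_m(Y_n-Y_m)$ converge weakly to $\chi_n\alpha(Y_n-Y)$. By weak lower semicontinuity, $\int\chi_n\alpha^2|Y_n-Y|^2\dd\mu\to0$. Moreover, for $\e>0$,
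$$\int_{\{\alpha\le\e\}}\chi_n\dd\mu\to\int_{\{\alpha\le\e\}}\alpha\dd\mu\le C\e .$$
These two facts give the asserted convergence. Finally, $\int\alpha\operatorname{dist}(Y,K)\dd\mu=\lim\int\chi_n\operatorname{dist}(Y,K)\dd\mu=0$, so $Y\in K$ a.e.
\end{proof}

We close with three classical results, in the form in which they were used.

\begin{Lemma}[Krylov, {\cite[Theorem 3.1.1]{PR}}]\label{L:Krylov}
Let $b(t,x)\in\R^d$ and $\sigma(t,x)\in\R^{d\times d'}$ be progressively measurable and continuous in $x\in\R^d$. Suppose that for each $R$ there is a constant $K_R$ such that, for all $t$ and $|x|,|y|\le R$,
$$|b(t,x)|+|\sigma(t,x)|\le K_R,\qquad2\langle b(t,x)-b(t,y),x-y\rangle+|\sigma(t,x)-\sigma(t,y)|^2\le K_R|x-y|^2 .$$
Suppose also that $2\langle b(t,x),x\rangle+|\sigma(t,x)|^2\le K(1+|x|^2)$ for all $t,x$ and some constant $K$. Then $\dd x=b\dd t+\sigma\dd W$ has a unique global solution for every $\F_0$-measurable initial value.
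\end{Lemma}

\begin{Lemma}[It\^o formula, {\cite[Theorem 4.2.5]{PR}}]\label{L:Ito}
Let $U=U_0+\int_0^\cdot b\dd s+\int_0^\cdot\sigma\dd\W$ on $[0,T]$. Suppose that $U$, $b$, $\sigma$ are progressively measurable and bounded in $\X$, $\X^*$, $\LL_2(\U;\Z)$, respectively. Then
$$\dd|U|^2=\big(2\langle b,U\rangle+|\sigma|^2\big)\dd t+2\langle U,\sigma\dd\W\rangle .$$
\end{Lemma}

\begin{Lemma}[Mertens, {\cite[Appendix I]{DM}}]\label{L:Mertens}
Under the usual conditions, let $Y$ be a bounded optional process with $\E[Y_\rho|\F_\sigma]\le Y_\sigma$ for all bounded stopping times $\sigma\le\rho$. Then, almost surely, $Y$ has left and right limits at every time, and $Y_{t+}\le Y_t$ for all $t$.
\end{Lemma}

\end{document}
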